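\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cX}{{\cal X}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\vp}{\varphi}
\begin{document}

\title{A proof of correlated stability for $s$-wave perturbations\\ of the D2-D0 bound state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine analytically the linear stability of the non-extremal D2-D0 bound state against all time-dependent $s$-wave perturbations of non-zero wave-number $k$. When the bound state is locally thermodynamically stable, it is dynamically stable for every $k$. When it is thermodynamically unstable, there is a $k_c>0$ such that each $k<k_c$ has exactly one exponentially growing mode and each $k>k_c$ is stable. We show that $k_c^2r_0^2\geq\frac{45}{22}(1-3\sinh^2\alpha\cos^2\theta)$, and that this bound is asymptotically exact at the threshold. In the non-commutative field theory limit at fixed Yang-Mills coupling, the critical temperature and the critical wavelength both remain finite.
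\end{abstract}

\tableofcontents

\section{Introduction}
\label{INTRO}

The non-extremal D2-D0 bound state is locally thermodynamically stable when
\begin{equation}\label{gdef}
 g\equiv\sinh^2\alpha\,\cos^2\theta>\frac13 .
\end{equation}
Here $\alpha$ is the usual boost parameter, which diverges at extremality, and $\tan\theta=Q_0/Q_2$ is the ratio of the charges. The correlated stability conjecture (CSC) \cite{GM} predicts a Gregory-Laflamme (GL) instability \cite{GL} for $g<1/3$ and none for $g>1/3$. Gubser \cite{Gubser} derived this threshold and tested it by searching numerically for a static $s$-wave perturbation at sixteen points of parameter space.

A static perturbation is only a proxy for an instability. One has to assume that longer wavelengths grow, and that nothing grows when no static perturbation is found. The second assumption needs particular care, because the CSC fails in some theories \cite{FGM}. In this paper we solve the time-dependent problem. For perturbations that preserve the $SO(7)$ symmetry of the transverse sphere, we prove the following.
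\begin{itemize}
\item For $g\geq1/3$ the bound state is stable at every wave-number $k>0$.
\item For $g<1/3$ it is unstable in a single band $0<k<k_c$, with one growing mode for each $k$, and it is stable for $k>k_c$.
\item As $g$ rises to $1/3$, $k_c^2r_0^2\sim\frac{45}{22}(1-3g)$, where $r_0$ is the horizon radius.
\end{itemize}

The closest earlier work is by Ross and Wiseman \cite{RW}. They observed that an M-theory boost maps static perturbations of the D2-brane to those of the bound state, so that the static wave-number depends only on $g$ and $r_0$. They combined this with Reall's partial proof of the CSC \cite{Reall}, and they assumed that static modes govern the dynamics. The gaps in this type of argument are listed in \cite{FG}. Static modes of the D2-brane were found numerically in \cite{HKL}. For non-dilatonic magnetic strings, Miyamoto \cite{Miyamoto} showed analytically that there is no static mode in the thermodynamically stable range. For smeared D0-branes alone, growing modes follow by boosting the neutral ones \cite{AMMW,HNO}. A growing mode of the neutral five-dimensional string was constructed rigorously in \cite{Coll}.

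A second line of work uses the canonical energy of Hollands and Wald \cite{HW}, which is closely related to the local Penrose inequality of \cite{FMR}. Thermodynamic instability makes this energy negative at sufficiently long wavelengths, in vacuum \cite{HW} and for a large class of charged branes \cite{Keir}. Prabhu and Wald \cite{PW} split the vacuum canonical energy into kinetic and potential parts, and showed that a negative-energy perturbation which is the time derivative of another grows exponentially. These results concern the unstable half of the CSC. They do not prove that the energy is positive when it should be, and they do not locate the edge of the unstable band.

We borrow the boost from \cite{RW}, the thermodynamic trial perturbation from \cite{HW}, and the Hilbert space for time evolution from \cite{PW}. The step that lets us go further is a choice of gauge. We reduce to three dimensions and use Gaussian normal coordinates for the spatial Einstein-frame metric. For the D2-brane, the linearized Hamiltonian constraint then does not contain $k$, and the potential energy is the second variation of $M-TS$ for a \emph{uniform} brane plus $k^2$ times a positive form. The uniform problem can be solved exactly. D0-brane charge spoils this structure, but we show that it cannot change the number of negative directions.

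Section~\ref{SUGRA} describes the background. Section~\ref{RESULT} states the result precisely, and section~\ref{NCFT} applies it to the question, left open in \cite{Gubser}, of whether the critical wavelength diverges in the non-commutative field theory (NCFT) limit. The proof occupies section~\ref{PERTURB}. Section~\ref{CONCLUDE} discusses its limits.

\section{Action, background, and thermodynamics}
\label{SUGRA}

Start from the black M2-brane smeared along $z_0$:
\begin{equation}\label{M2}
\begin{gathered}
 ds_{11}^2=Z^{-2/3}(-h\,dt_0^2+dx^2+dy^2)+Z^{1/3}\Big(dz_0^2+\frac{dr^2}{h}+r^2d\Omega_6^2\Big),\\
 *F_4=5r_0^5\sqrt{g(1+g)}\;dz_0\wedge{\rm vol}_{S^6},\qquad
 Z=1+\frac{g\,r_0^5}{r^5},\qquad h=1-\frac{r_0^5}{r^5}.
\end{gathered}
\end{equation}
The D2-D0 solution is obtained \cite{RW} by substituting
\begin{equation}\label{boost}
 t_0=\frac{t}{\cosh\beta}+z\sinh\beta,\qquad z_0=z\cosh\beta,\qquad
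 \cosh\alpha=\sqrt{1+g}\,\cosh\beta
\end{equation}
and reducing on $z$. This substitution is a boost followed by a gauge transformation of the Kaluza-Klein vector. The D2-brane is the case $\beta=0$. We measure extensive quantities in units of $V_2\Omega_6/2\kappa^2$, where $V_2$ is the area of the brane. Then
\begin{equation}\label{thermo}
\begin{gathered}
 M=r_0^5(6+5\sinh^2\alpha),\qquad S=4\pi r_0^6\cosh\alpha,\qquad T=\frac5{4\pi r_0\cosh\alpha},\\
 Q_2=5r_0^5\sinh\alpha\cosh\alpha\cos\theta,\qquad Q_0=Q_2\tan\theta .
\end{gathered}
\end{equation}
The Hessian of $M(S,Q_0)$ at fixed $Q_2$ has at most one negative eigenvalue, and its determinant is a positive multiple of $3g-1$ \cite{Gubser}. This is the origin of \eqref{gdef}.

Take the wave vector along $x$. In an $SO(7)$-invariant configuration, $*F_4$ is ${\rm vol}_{S^6}$ times a closed one-form. For $k\neq0$ the perturbation of that one-form is exact, and we absorb it into a shift of $z$. The fields even under $y\to-y$ are then
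\begin{equation}\label{ansatz}
 ds_{11}^2=e^{-2\sigma}ds_3^2+e^{2\vp_1}dy^2+e^{2\vp_2}(dz+A)^2+e^{2\vp_3}d\Omega_6^2,
 \qquad \sigma=\vp_1+\vp_2+6\vp_3,
\end{equation}
with $*F_4=Q_2\,dz\wedge{\rm vol}_{S^6}$. The odd fields are treated in section~\ref{SETUP}. Kaluza-Klein reduction gives three-dimensional gravity coupled to three scalars and a massive vector:
\begin{equation}\label{action}
\begin{gathered}
 {\cal L}=R-|\partial\vp|^2-V-\tfrac14f\,F_{\mu\nu}F^{\mu\nu}-\tfrac12m^2A_\mu A^\mu,\qquad
 |d\vp|^2\equiv d\sigma^2+d\vp_1^2+d\vp_2^2+6\,d\vp_3^2,\\
 V=-30e^{-2\sigma-2\vp_3}+\tfrac12Q_2^2e^{-2\sigma-2\vp_2-12\vp_3},\qquad
 f=e^{2\sigma+2\vp_2},\qquad m^2=Q_2^2e^{-12\vp_3}.
\end{gathered}
\end{equation}
Dot products of scalars refer to the flat, positive metric $|d\vp|^2$.

With $H=1+r_0^5\sinh^2\alpha/r^5$, the background is
\begin{equation}\label{bg}
\begin{gathered}
 ds_3^2=-N^2dt^2+d\rho^2+B^2dx^2,\qquad A=-\Phi\,dt,\\
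 N=r^6\sqrt{Zh},\qquad B=r^6\sqrt H,\qquad d\rho=r^6\sqrt{ZH/h}\;dr,\qquad \Phi=\frac hH\tanh\beta,\\
 e^{\vp_1}=Z^{-1/3},\qquad e^{\vp_2}=Z^{-1/3}H^{1/2},\qquad e^{\vp_3}=Z^{1/6}r .
\end{gathered}
\end{equation}
Primes denote $d/d\rho$. The radial electric flux is $E=Q_0/Z$, and
\begin{equation}\label{bgid}
 \Phi'=\frac{NE}{fB},\qquad \Phi=\frac{NE'}{m^2B},\qquad N'B-NB'=\frac{TS+\Phi E}2 .
\end{equation}
The horizon is at $\rho=0$. There $N$ is odd in $\rho$ and the other functions are even, with $N'(0)=2\pi T$, $B(0)=S/4\pi$ and $B''(0)>0$. At infinity $\rho\sim r^7/7$, $N\sim B\sim r^6$ and $\vp'=O(1/\rho)$.

\section{The stability threshold}
\label{RESULT}

By a \emph{perturbation} we mean an $SO(7)$-invariant solution of linearized type IIA supergravity with wave-number $k>0$ and a fixed phase in $x$, whose initial data are smooth and compactly supported in $r_0<r<\infty$. An \emph{observable} is the symplectic product of the data at time $t$ with some fixed initial data of the same kind. Observables are gauge-invariant spatial averages of the fields.

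\medskip\noindent\textbf{Theorem.} \emph{Let $0<\alpha<\infty$ and $0\leq\theta<\pi/2$. There is a function $\hat k(g)$, given by the variational formula \eqref{kc}, which is positive and bounded for $g<1/3$ and vanishes for $g\geq1/3$. With $k_c=\hat k(g)/r_0$, the following hold.}
\begin{enumerate}
\item[(a)] \emph{If $k>k_c$, the conserved energy of every perturbation that is not pure gauge is positive, and every observable is bounded in time.}
\item[(b)] \emph{If $0<k<k_c$, there is exactly one growing mode, and its growth rate $\Omega>0$ is real. That is, every observable behaves as
\[
 {\cal O}(t)=c_+{\cal O}_*\,e^{\Omega t}+O(t)\qquad(t\to\infty),
\]
where $c_+$ is a non-zero linear functional of the initial data and ${\cal O}_*$ is a non-zero linear functional of the observable.}
\item[(c)] \emph{For $g<1/3$ there is a normalizable static mode at $k=k_c$, and}
\begin{equation}\label{amp}
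 \hat k(g)^2\geq\frac{45}{22}(1-3g),\qquad
 \lim_{g\uparrow1/3}\frac{\hat k(g)^2}{1-3g}=\frac{45}{22}.
\end{equation}
\end{enumerate}

Parts (a) and (b) are the two halves of the CSC for $s$-waves. The square-root vanishing of $k_c$ in part (c) was predicted in \cite{EHNO} from the truncated hydrodynamic dispersion relation $\Omega\approx\sqrt{-c_s^2}\,k-k^2/4\pi T$. For the D2-brane $c_s^2=(3g-1)/(6+7g)$, so that relation gives the coefficient $9/4$. The exact coefficient is smaller by a factor $10/11$.

\section{The non-commutative limit}
\label{NCFT}

The open string coordinates are $\tilde x=x/\cos\theta$ and $\tilde y=y/\cos\theta$, and the non-commutativity parameter is $\vartheta=2\pi\alpha'\tan\theta$ \cite{SW,Gubser}. The field theory therefore sees the wave-number $\tilde k=k\cos\theta$. The open string coupling is $g_s/\cos\theta$, so the 't~Hooft coupling of $N_2$ D2-branes is
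\begin{equation}
 \lambda=\frac{g_sN_2}{\sqrt{\alpha'}\cos\theta}.
\end{equation}
Flux quantization reads $r_0^5\sinh\alpha\cosh\alpha=6\pi^2\lambda\alpha'^3$. Send $\alpha'\to0$ at fixed $T$ and $\vartheta$, on the near-extremal branch. Writing $r_0=\alpha'u_0$, we find from \eqref{thermo}, to leading order,
\begin{equation}\label{scal}
 u_0^3=6\pi^2\lambda\Big(\frac{4\pi T}5\Big)^2,\qquad
 \sqrt g=\frac5{2\vartheta Tu_0},\qquad
 \tilde k_c=\frac{4\pi T}5\sqrt g\;\hat k(g).
\end{equation}
The outcome depends on which coupling is held fixed.

In \cite{Gubser}, $g_sN_2$ is fixed. Then $\lambda\propto\alpha'^{-3/2}$ and $g\propto\alpha'$, so every temperature is eventually unstable. By the theorem $\hat k$ is bounded above and away from zero as $g\to0$. The critical wavelength thus diverges like $\alpha'^{-1/2}$, which confirms the conjecture of \cite{Gubser} in that scaling.

The field theory limit of \cite{SW,MR} instead holds $\lambda$ fixed. Then $g$ has a finite limit:
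\begin{equation}
 3g=\Big(\frac{T_c}T\Big)^{10/3},\qquad
 T_c=\frac{5\cdot3^{1/10}}{\big[(4\pi)^4\lambda\vartheta^3\big]^{1/5}} .
\end{equation}
For $T<T_c$ there is no $s$-wave instability. For $T>T_c$, \eqref{amp} and \eqref{scal} give
\begin{equation}\label{ncband}
 \tilde k_c^2\geq\frac{24\pi^2}{55}\,T^2\Big(\frac{T_c}T\Big)^{10/3}
 \bigg[1-\Big(\frac{T_c}T\Big)^{10/3}\bigg],\qquad
 \tilde k_c^2\sim\frac{16\pi^2}{11}\,T_c(T-T_c)\quad\hbox{as }T\downarrow T_c .
\end{equation}
So at fixed Yang-Mills coupling the unstable band keeps a finite width. On a sufficiently large torus of fixed size, the bound state is unstable however closely the limit is approached.

The scalings \eqref{scal} use only the dependence of $k_cr_0$ on $g$ found in \cite{RW}. The theorem adds the dynamical statements and the constants in \eqref{ncband}. A finite-temperature instability is also known in weakly coupled non-commutative ${\cal N}=4$ theory \cite{LLT}, where it was suggested that the transition might extend to strong coupling.

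\section{Perturbing the bound state}
\label{PERTURB}

We set $r_0=1$. Sections~\ref{SETUP} to \ref{POT} put the energy into a usable form. Sections~\ref{DTWO} and \ref{DZERO} count its negative directions. Section~\ref{EVOLVE} converts the count into parts (a) and (b), and section~\ref{AMP} derives \eqref{amp}.

\subsection{Setting up the initial value problem}
\label{SETUP}

Let $\gamma_{ij}$ be the two-dimensional spatial metric. Let $\pi^{ij}$, $p$ and $E^i$ be the momenta conjugate to $\gamma_{ij}$, $\vp$ and $A_i$, and let $n=\partial_iE^i$. After $A_t$ is eliminated, the Hamiltonian constraint of \eqref{action} is $\cK+\cU=0$, where
\begin{equation}
\begin{aligned}
 \cK&=\frac{\pi^{ij}\pi_{ij}-(\pi^i{}_i)^2+\frac14|p|^2}{\sqrt\gamma}
   +\sqrt\gamma\Big(\frac f4F_{ij}F^{ij}+\frac{m^2}2A_iA^i\Big),\\
 \cU&=\sqrt\gamma\,\big(-R_\gamma+|\nabla\vp|^2+V\big)
   +\frac1{2\sqrt\gamma}\Big(\frac{E_iE^i}f+\frac{n^2}{m^2}\Big).
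\end{aligned}
\end{equation}
We regard $X=(\delta\gamma_{ij},\delta\vp,\delta E^i)$ as coordinates and $P=(\pi^{ij},p,-A_i)$ as momenta, with canonical pairing $\langle P,X\rangle$. All the momenta vanish in the background. Components with one $x$ index vary as $\sqrt2\sin kx$ and the rest as $\sqrt2\cos kx$. We average over $x$ and use the same letters for the radial amplitudes. The conserved energy is $K+U$, with
\begin{equation}
 K(P)=\int d\rho\,N\cK,\qquad U(X)=\int d\rho\,N\cU^{(2)} .
\end{equation}
Here $\cU^{(2)}$ is the quadratic term in the Taylor expansion of $\cU$. We write $K(P,P')$ and $U(X,X')$ for the associated bilinear forms; on $X$ and $P$ a prime is only a label.

Let $\cX$ be the space of smooth, compactly supported $X$ that satisfy the linearized Hamiltonian constraint. Let $\cP$ be the corresponding space for the momentum constraints. With unperturbed lapse and shift, the equations of motion are
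\begin{equation}\label{eom}
 \dot X=\hat KP,\qquad \dot P=-\hat UX,
\end{equation}
where the differential operators are defined by $\langle P',\hat KP\rangle=2K(P',P)$ and $\langle\hat UX,X'\rangle=2U(X,X')$.

We use three standard facts. The constraints propagate, so $\hat K$ maps $\cP$ to $\cX$ and $\hat U$ maps $\cX$ to $\cP$. The constraints generate gauge transformations, so pure gauge data have zero pairing with $\cX$ and $\cP$. Finally, the equations are hyperbolic in harmonic gauge, and the horizon is at infinite tortoise distance. Data in $\cX\oplus\cP$ therefore give a smooth solution of \eqref{eom} whose support is compact on bounded time intervals.

The $y$-odd fields are easily dealt with. They are $A_y$, the spatial vector $C_i$ in $(dy+C_idx^i)^2$, and their momenta. Before reduction on $y$, the theory is four-dimensional gravity with scalars and a massive vector. The odd fields enter its Hamiltonian constraint only through the squares of
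\[
 dC,\qquad E^y+C_iE^i,\qquad \pi^i{}_y,\qquad dA_y,\qquad A_y,
\]
each with a positive coefficient. These quantities determine the odd data up to gauge. So the odd energy is positive and bounds the odd observables for all $k$. From now on we consider only the even sector.

\subsection{The kinetic energy}
\label{KIN}

We show that $K\geq0$ on $\cP$, with equality only for pure gauge, and that
\begin{equation}\label{Kbound}
 |\langle P,X\rangle|\leq C_X\sqrt{K(P)}\qquad\hbox{for all }P\in\cP,\ X\in\cX .
\end{equation}
Write the spatial metric as $e^{2a}d\rho^2+B^2(dx+c\,d\rho)^2$. Let $P_a,P_b,P_c$ be conjugate to $a,\log B,c$, and let $F=A_x'+kA_\rho$. Then
\begin{equation}\label{Kexp}
 K=\int d\rho\,N\bigg[-\frac{P_aP_b}{2B}+\frac{P_c^2}{2B^3}+\frac{|p|^2}{4B}+\frac{fF^2}{2B}
 +\frac{m^2}2\Big(BA_\rho^2+\frac{A_x^2}B\Big)\bigg],
\end{equation}
and the momentum constraints are
\begin{equation}\label{mom}
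 P_a'=\frac{B'}BP_b-\frac k{B^2}P_c+\vp'\cdot p-E'A_\rho,\qquad
 P_c'=kP_b-EF-E'A_x .
\end{equation}
A change of slicing $t\to t+\tau$ adds to $P$ the data $P_\tau$ given by
\begin{equation}
\begin{gathered}
 P_a=2N\Big(\frac{k^2\tau}B-B'\tau'\Big),\qquad P_b=-\frac{2B}N(N^2\tau')',\qquad
 P_c=-2kB^2\Big(\frac{N\tau}B\Big)',\\
 p=2NB\tau'\vp',\qquad A_\rho=-\Phi\tau',\qquad A_x=k\Phi\tau .
\end{gathered}
\end{equation}
By two integrations we can set $P_b=0$, with $\tau$ constant near the horizon and proportional to $\int_\rho^\infty N^{-2}d\rho=O(r^{-5})$ near infinity.

This does not change $K$. Indeed, $\hat KP_\tau$ is the spatial diffeomorphism generated by $v^i=N^2\nabla^i\tau$. Hence the cross term between $P$ and $P_\tau$ vanishes, and $2K(P_\tau)$ is the surface term $v^\rho P_a+v^x(P_c+EA_x)$. At the horizon $v^i\to0$. At infinity $v^\rho$ and $P_c+EA_x$ are bounded, while $P_a$ and $v^x$ tend to zero.

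In this gauge \eqref{Kexp} is a sum of squares. It bounds the local $L^2$ norms of $P_c$, $p$ and $A_i$. It also bounds $P_a$ locally: integrate the first of \eqref{mom} inward from $P_a(\infty)=0$ and apply the Cauchy-Schwarz inequality, noting that $1/NB$, $B|\vp'|^2/N$ and $E'^2/NBm^2$ are integrable at infinity. The pairing is gauge invariant, so \eqref{Kbound} follows. For $X$ supported in a given compact set, $C_X$ is a multiple of the $L^2$ norm of $X$.

\subsection{The potential energy in Gaussian normal gauge}
\label{POT}

Denote the amplitudes of $\delta E^\rho$ and $E^x$ by $\delta E$ and $e$, so that $\delta n=\delta E'+ke$. A spatial diffeomorphism with components $(\xi,\eta)$ adds to $X$ the data $X_{\xi,\eta}$ given by
\begin{equation}\label{diffeo}
\begin{gathered}
 a=\xi',\qquad c=\eta'-k\xi/B^2,\qquad \delta B=\xi B'+k\eta B,\\
 \delta\vp=\xi\vp',\qquad \delta E=\xi E'+k\eta E,\qquad e=-E\eta' .
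\end{gathered}
\end{equation}
Each $X\in\cX$ is brought to the gauge $a=c=0$ by a unique $(\xi,\eta)$ with $\xi(0)=0$ and $\eta(\infty)=0$. It has the form
\begin{equation}\label{tails}
 (\xi,\eta)=(0,\eta_0)\ \hbox{ near the horizon},\qquad
 (\xi,\eta)=\xi_\infty\Big(1,\,-k\int_\rho^\infty\frac{d\rho}{B^2}\Big)\ \hbox{ near infinity}.
\end{equation}
The transformed data satisfy
\begin{equation}\label{bc}
 \delta B'(0)=0,\qquad b\equiv\delta B/B\to0\ \hbox{ at infinity}.
\end{equation}

This does not change $U$. The cross term $\langle\hat UX,X_{\xi,\eta}\rangle$ vanishes. To evaluate $U(X_{\xi,\eta})$, apply the finite diffeomorphism to the background, which keeps $\cU=0$. The first variation of $\int N\cU$ is a surface term, so $U(X_{\xi,\eta})$ is minus that surface term evaluated on the second-order part of the transformation. Near the horizon there is no second-order part, because $B$ and $E$ change linearly under a $\rho$-independent shift of $x$. At infinity the second-order part is $O(r^{-10})$, while the area grows only like $r^6$.

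In the gauge $a=c=0$ we have, exactly,
\begin{equation}\label{Ugauss}
 \cU=2B''+B\big(|\vp'|^2+V\big)+\frac{|\partial_x\vp|^2}B
 +\frac{(E^\rho)^2}{2fB}+\frac{B(E^x)^2}{2f}+\frac{n^2}{2m^2B}.
\end{equation}
Multiply its linearization by $N$ and use the background equations. The constraint becomes
\begin{equation}\label{lincon}
 \Big[2N^2(\delta B/N)'+2NB\,\vp'\cdot\delta\vp+\cM\Big]'=0,\qquad
 \cM\equiv\int_0^\rho d\rho\,(\Phi'\delta E+\Phi\,\delta n).
\end{equation}
Its solution with $b\to0$ is
\begin{equation}\label{dB}
 \delta B=N\int_\rho^\infty d\rho\,\Big(\frac BN\vp'\cdot\delta\vp+\frac{\cM}{2N^2}\Big)+C\tilde N,
 \qquad \tilde N=N\int_\rho^\infty\frac{d\rho}{N^2}.
\end{equation}
The last identity in \eqref{bgid} gives $TS\,\tilde N=2(B-N)-N\int_\rho^\infty\Phi E\,N^{-2}d\rho$. Hence $\tilde N'(0)<0$, and $\delta B'(0)=0$ fixes the constant $C$. The free data are therefore $(\delta\vp,\delta E,\delta n)$.

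Let $L^2$ and $H^1$ be the spaces with squared norms $\int u^2r^6dr$ and $\int\big(h(\partial_ru)^2+u^2\big)r^6dr$. Let $\cH$ be the Hilbert space of free data with
\begin{equation}
 \delta\vp\in H^1,\qquad r^{-6}\delta E\in H^1,\qquad r^6\delta n\in L^2 .
\end{equation}
We call such data normalizable. The space $\cH$ does not depend on $k$ or $\beta$. Near the horizon, $H^1$ is the Sobolev space of radial functions on a disk. So its elements are $O(|\log\rho|^{1/2})$, and a logarithmic cutoff shows that smooth compactly supported functions are dense. We need three properties of $\cH$.

\medskip\noindent\emph{(i) Equation \eqref{dB} defines a bounded map from $\cH$ to $b\in H^1$, and $C$, $\delta B(0)$ and $\cM(\infty)$ are bounded functionals.}
By the Cauchy-Schwarz inequality, $\cM$ converges at infinity and is $O(\rho^2|\log\rho|^{1/2})$ at the horizon. The integral in \eqref{dB} thus converges at both ends, and $\delta B'$ is continuous at $\rho=0$. At large $\rho$, $L^2$ is $L^2(d\rho)$. There $b\in L^2$, because $u\mapsto\int_\rho^\infty u\,d\rho/\rho$ is bounded by Hardy's inequality and $\tilde N/B=O(\rho^{-5/7})$. The bound on $Bb'$ follows directly from \eqref{lincon}.

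\medskip\noindent\emph{(ii) On $\cH$, $U$ is a coercive form plus a compact one, and it is norm-continuous in $k$ and $\beta$.}
From \eqref{Ugauss}, $U$ contains
\begin{equation}\label{Uplus}
 U_+=\int d\rho\,N\Big(B|\delta\vp'|^2+\frac{k^2}B|\delta\vp|^2+\frac{\delta E^2}{2fB}
 +\frac{Be^2}{2f}+\frac{\delta n^2}{2m^2B}\Big),
\end{equation}
which is equivalent to the squared norm of $\cH$. Write the remaining terms with the measure $(N/B)d\rho=Zr^6dr$. Each is a product of an undifferentiated $\delta\vp$ or $b$, a second factor that is bounded in $L^2$, and a coefficient. The coefficients are built from $B\vp'$, $B^2V$ and its field derivatives, $E/\sqrt f$ and $E'/m$. They are bounded and vanish at infinity, so these terms are compact by Rellich's theorem. Continuity holds because the background functions are fixed powers of $r$ and $h$ times functions smooth in $\beta$ and in $h\in[0,1]$.

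\medskip\noindent\emph{(iii) The gauge-fixed image of $\cX$ is dense in $\cH$.}
Take smooth, compactly supported free data. Add the free data of the two transformations \eqref{tails}, cut off so that they are supported close to their respective ends. For fixed $(\eta_0,\xi_\infty)$, the norm of the addition tends to zero as the cutoffs move to the ends. The function \eqref{dB} agrees with the pure gauge $\delta B$ near both ends provided that
\[
 \delta B(0)=k\eta_0B(0),\qquad C+\tfrac12\cM(\infty)=-k^2\xi_\infty .
\]
By (i), the dependence of the left-hand sides on $(\eta_0,\xi_\infty)$ becomes arbitrarily small. So these equations have a solution, which stays bounded in the limit. The resulting data are pure gauge near both ends, and hence gauge-equivalent to an element of $\cX$.

\medskip
It follows that the \emph{index} of $U$, meaning the largest dimension of a subspace on which it is negative definite, is the same on $\cX$ and on $\cH$.

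\subsection{The D2-brane}
\label{DTWO}

At $\beta=0$ we have $E=\Phi=0$. The vector decouples and contributes only its positive terms in \eqref{Uplus}. The rest of the potential energy is
\begin{equation}\label{split}
 U=U_0[\delta\vp]+k^2W[\delta\vp],\qquad W=\int_1^\infty dr\,Zr^6|\delta\vp|^2,
\end{equation}
where
\begin{equation}
 U_0=\int d\rho\,N\Big[B|\delta\vp'|^2+BV^{(2)}+\delta B\,\big(2\vp'\cdot\delta\vp'+V^{(1)}\big)\Big].
\end{equation}
Neither $U_0$ nor \eqref{dB} contains $k$. We may therefore study $U_0$ using data that are uniform in $x$.

Let $\delta\vp$ be smooth and $O(r^{-5})$, with correspondingly decaying derivatives. Replace $\vp$ by $\vp+\epsilon\,\delta\vp$. Solve the exact uniform constraint $2B''+B(|\vp'|^2+V)=0$, with $B'(0)=0$ and the same leading behavior at infinity. This gives time-symmetric data bounded by a minimal surface. Now multiply the constraint by the background $N$ and integrate. The terms linear in the change of the fields reduce to the first two terms in the bracket of \eqref{lincon}. These give minus the change in ADM mass at infinity and $T\Delta S$ at the horizon. Thus
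\begin{equation}\label{MTS}
 \Delta M-T\Delta S=\epsilon^2U_0[\delta\vp]+O(\epsilon^3).
\end{equation}

The left side is geometric, so we may evaluate it in other coordinates. Write the eleven-dimensional spatial metric as
\[
 e^{2\vp_0}dx^2+e^{2\vp_1}dy^2+e^{2\vp_2}dz^2
 +e^{-(\vp_0+\vp_1+\vp_2)/3}\Big(\frac{dR^2}{1-\mu/R^5}+R^2d\Omega_6^2\Big).
\]
Then $B=R^6$ and $M=6\mu(\infty)$. The kinetic metric of the three radii is
\[
 \sum_{i=0}^2d\vp_i^2+\frac16\Big(\sum_{i=0}^2d\vp_i\Big)^2=\frac7{24}d\chi^2+|d\psi|^2,
 \qquad \chi=-\frac27(5\vp_0+5\vp_1-\vp_2),
\]
where $\psi$ has two components. In the background $\chi=\log Z$ and $\psi=0$. With $w=R^5$, the constraint is
\begin{equation}\label{massfn}
 \mu_w=\frac56\,w(w-\mu)\Big(\frac7{24}\chi_w^2+|\psi_w|^2\Big)+\frac{Q_2^2}{60w^2}e^{-7\chi/6},
 \qquad \mu(w_H)=w_H .
\end{equation}
At fixed entropy, that is at fixed $w_H$, this linear equation defines $M$ as a functional of $\chi$ and $\psi$. The black brane is a critical point. Vary $\chi$ by $\Xi$, expand to second order, and use the integrating factor $\Lambda=\exp\big(-\frac{35}{144}\int_w^\infty w\chi_w^2\,dw\big)$. The quadratic term in $M$ is
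\begin{equation}\label{J1}
\begin{aligned}
 J=6\int_{w_H}^\infty dw\,\Lambda\bigg[&\frac56w(w-\mu)\Big(\frac7{24}\Xi_w^2+|\psi_w|^2\Big)
 -\Big(\frac{35}{72}\Big)^2w^2(w-\mu)\chi_w^2\,\Xi\,\Xi_w\\
 &+\frac{49}{72}\,\frac{Q_2^2}{60w^2}e^{-7\chi/6}\,\Xi^2\bigg].
\end{aligned}
\end{equation}

We can find a solution of the Euler-Lagrange equation of \eqref{J1} by varying the critical point. A constant shift of $\chi$ can be absorbed into $Q_2$. So there are critical points
\[
 \chi=\chi_\infty+\log(1+G/r^5),\qquad w=r^5(1+G/r^5)^{5/12},\qquad
 25\,G(r_0^5+G)\,e^{7\chi_\infty/6}=Q_2^2 .
\]
Vary about $r_0=1$, $G=g$, $\chi_\infty=0$, holding $Q_2$ and $w_H$ fixed. Then
\[
 \delta(r_0^5)=-\frac{5\,\delta G}{12+7g},\qquad
 \delta\chi_\infty=-\frac67\Big(\frac1g+\frac7{12+7g}\Big)\delta G,\qquad
 \delta\chi\big|_w=\delta\chi_\infty+\frac{12\,\delta G}{12r^5+7g}.
\]
The choice $\delta G=-7g/6$ gives the solution
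\begin{equation}
 \Xi_0=1+\frac{7g}{12+7g}-\frac{14g}{12r^5+7g}\ \geq\ \frac{12}{12+7g}>0 .
\end{equation}
Since $\Xi_0$ has no zero, Jacobi's identity applies:
\begin{equation}\label{J2}
 J=5\int_{w_H}^\infty dw\,\Lambda\,w(w-\mu)
 \bigg[\frac7{24}\,\Xi_0^2\Big(\partial_w\frac\Xi{\Xi_0}\Big)^2+|\psi_w|^2\bigg]\geq0 .
\end{equation}
The surface term in this identity is $\Xi^2$ times a bounded coefficient proportional to $w-\mu$. It vanishes at the horizon, where $w=\mu$, and at infinity, where $\Xi\to0$.

Now compare the data in \eqref{MTS} with the black brane that has the same entropy and the same $Q_2$. The mass of the data exceeds that of this brane by $\epsilon^2J$, to leading order. Therefore
\begin{equation}\label{key}
 U_0=\frac12\Big(\frac{\partial^2M}{\partial S^2}\Big)_{Q_2}\delta S^2+J,\qquad J\geq0,
\end{equation}
where $\delta S=4\pi\delta B(0)$. Let $\delta\vp_{\rm th}$ be the perturbation along the family of black branes, written in Gaussian normal gauge. It is $O(r^{-5})$, as we show explicitly in section~\ref{AMP}, so it lies in $H^1$. Adding a multiple of it to $\delta\vp$ leaves $\Xi$, $\psi$ and $J$ unchanged.

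By density, \eqref{key} extends to $H^1$, and $J$ is at least the integral \eqref{J2} over any compact subinterval. Moreover,
\begin{equation}\label{rigid}
 \delta S=0\ \hbox{ and }\ U_0=0\quad\Longrightarrow\quad\delta\vp=0 .
\end{equation}
To see this, note that $\Xi/\Xi_0$ and $\psi$ must be constant, and so vanish. The perturbation is then a radial diffeomorphism, $\delta\vp=\xi\vp'$ and $\delta B=\xi B'$. The constraint gives $NB'\xi'=0$, and $\delta B'(0)=\xi B''(0)=0$ gives $\xi=0$.

Define
\begin{equation}\label{kc}
 \hat k(g)^2=\max\bigg\{0,\ \sup_{0\neq\delta\vp\in H^1}\frac{-U_0[\delta\vp]}{W[\delta\vp]}\bigg\}.
\end{equation}
The compactness in (ii) implies an inequality
\begin{equation}\label{garding}
 U_0\geq\tfrac12\|\delta\vp\|^2_{H^1}-{\rm const}\times W .
\end{equation}
The forms are continuous in $g$, so the constant is uniform for $0\leq g\leq1/3$. Thus $\hat k$ is bounded. The sign of $\partial^2M/\partial S^2$ is that of $3g-1$. So \eqref{key} gives $\hat k=0$ for $g\geq1/3$, while the trial function $\delta\vp_{\rm th}$ gives $\hat k>0$ for $g<1/3$.

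For $k>k_c$, \eqref{split} is positive definite. For $0<k<k_c$ it has a negative direction. There cannot be a two-dimensional subspace on which $U\leq0$, because it would contain a vector with $\delta S=0$, and for such a vector $U\geq k^2W>0$. We conclude that at $\beta=0$ the form $U$ is non-degenerate for $k\neq k_c$, with index $0$ above $k_c$ and index $1$ below it.

\subsection{Restoring the D0-branes}
\label{DZERO}

Fix $g$ and $k\neq k_c$. We show that $U$ is non-degenerate on $\cH$ for every $\beta$. The idea is to undo the boost, as in \cite{RW}. The work lies in checking the boundary conditions.

Suppose that $U(X,\cdot)=0$ on $\cH$. By gauge invariance and (iii), $U(X,X')=0$ for every $X'\in\cX$, in any gauge. The constraint is an ordinary differential equation with leading term $2\delta B''$. So there is a Lagrange multiplier $\delta N=\nu N$ which makes $X$ a static solution of all the linearized equations. Conversely, a normalizable static solution obeying \eqref{bc} is $U$-orthogonal to $\cX$, and hence to $\cH$.

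Let $\delta\Phi=\delta(Nn/m^2B)$. The equations obtained by varying $E^x$, $E^\rho$, $c$ and $a$ are
\begin{gather}
 \delta\Phi=-\frac{NB}{kf}\,e,\qquad \delta\Phi'=\delta\Big(\frac{NE^\rho}{fB}\Big),\label{s1}\\
 B^2(\delta N/B)'=-NB\,\vp'\cdot\delta\vp+\tfrac12E\,\delta\Phi,\label{s2}\\
 \delta\bigg[2N'B'-NB\big(|\vp'|^2-V\big)+\frac{N(E^\rho)^2}{2fB}-\frac{Nn^2}{2m^2B}\bigg]
 =\frac{2k^2}B\delta N .\label{s3}
\end{gather}

\emph{At the horizon.} The first of \eqref{s1} shows that $\int\delta\Phi^2d\rho/\rho$ converges. By \eqref{s2}, $\delta N$ has a limit. The second of \eqref{s1} then makes $\delta\Phi'$ bounded. So $\delta\Phi=O(\rho)$, and \eqref{s2} gives $\delta N'=O(\rho)$.

Now let $\rho\to0$ in \eqref{s3}. The terms $N'\delta B'$ and $\delta N'B'$ vanish. The terms with an overall factor $N$ are $\rho$ times a function in $L^2(\rho\,d\rho)$, so they vanish along a sequence. Using the background constraint, what remains is
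\[
 \big(B''(0)+k^2/B(0)\big)\,\delta N(0)=0 .
\]
Hence $\delta N(0)=0$. Returning to \eqref{s1} and \eqref{s2}, we find that $\delta\Phi$ and $\nu$ are $O(\rho^2|\log\rho|^{1/2})$, and that their derivatives are $O(\rho|\log\rho|^{1/2})$.

\emph{At infinity.} The first of \eqref{s1} gives $\delta\Phi\in L^2$. Integrating \eqref{s2} shows that $\nu$ is bounded, and the same equation then gives $B\nu'\in L^2$. On the left of \eqref{s3}, the coefficient of the undifferentiated $\nu$ vanishes by the background equation, and every other term is in $L^2$. So $\nu\in L^2$. The second of \eqref{s1} gives $B\delta\Phi'\in L^2$. Altogether $\nu,\delta\Phi\in H^1$.

\emph{Undoing the boost.} Lift the solution to eleven dimensions and reduce it along $z_0$. It is independent of $t_0$ and $z_0$, so the result is a static perturbation of the D2-brane with the same $g$ and $k$. The fields $\vp_1$, $\vp_3$ and $N$ are unchanged, while
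\[
 e^{2\vp_2}\ \longrightarrow\ e^{2\vp_2}\Big(\frac1{\cosh\beta}+\Phi\sinh\beta\Big)^2-e^{-2\sigma}N^2\sinh^2\beta .
\]
Let $a_0$ be the change in $\delta\vp_2$, and let $\delta\Phi_0$ be the new electrostatic potential. Both are linear combinations of $\delta\Phi$, $h\nu$ and $h\,\delta\vp$, with coefficients smooth in $h\in[0,1]$. So both lie in $H^1$ and are $o(\rho)$ at the horizon.

On the D2-brane the potential obeys the decoupled equation
\[
 \Big(\frac{fB}N\delta\Phi_0'\Big)'=\Big(\frac{k^2f}{NB}+\frac{m^2B}N\Big)\delta\Phi_0 .
\]
It vanishes at both ends, so it is zero by the maximum principle. The new spatial metric has $a=a_0$ and $c=0$, and $b$ is replaced by $b+a_0$. Restore Gaussian normal gauge using $\xi=-\int_0^\rho a_0\,d\rho$ and $\eta=-k\int_\rho^\infty\xi B^{-2}d\rho$. Hardy's inequality gives $\xi/\rho\in L^2$, so $\xi\vp'\in H^1$. Also $\xi=O(\sqrt\rho)$ at infinity, so the integral for $\eta$ converges and \eqref{bc} holds.

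We have produced a null vector of $U$ at $\beta=0$. By section~\ref{DTWO} it vanishes. Its lapse perturbation vanishes too, by \eqref{s2} and $\delta N(0)=0$. The eleven-dimensional perturbation is therefore a diffeomorphism with $\xi(0)=0$ and $\eta(\infty)=0$. The original data had $a=c=0$, so \eqref{diffeo} forces $\xi=\eta=0$. Thus $X=0$, as claimed.

By (ii) and the Fredholm alternative, the operator representing $U$ on $\cH$ is invertible for all $\beta$. It is norm-continuous in $\beta$, so the rank of its negative spectral projection is constant. Therefore, for every $\beta$,
\begin{equation}\label{index}
 U\hbox{ is coercive for }k>k_c,\qquad U\hbox{ has index one for }0<k<k_c .
\end{equation}
If $k_c>0$, the index jumps at $k_c$, so $U$ is degenerate there. This gives the static mode in part (c).

\subsection{Time evolution}
\label{EVOLVE}

For $k>k_c$, both $K$ and $U$ are positive modulo gauge, and their sum is conserved. Observables built from $P(t)$ are bounded by \eqref{Kbound}. Those built from $X(t)$ are bounded by coercivity. This proves (a).

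For $k<k_c$, let $\bar\cP$ be the completion of $\cP$, modulo gauge, in the norm $\sqrt K$. By \eqref{Kbound}, \emph{every} $X\in\cX$ determines a $P_X\in\bar\cP$ with $\langle P,X\rangle=2K(P,P_X)$ for all $P$. This is why we need not restrict to time derivatives of other perturbations, as is done in \cite{PW}. Define
\[
 (X,X')=K(P_X,P_{X'}),
\]
and complete $\cX$, modulo null vectors, in this inner product. Since $P_{\hat KP}=P$, the subspace $\hat K\cP$ is dense in the completion.

Equation \eqref{eom} gives $\ddot X=-LX$, where $L=\hat K\hat U$ maps $\cX$ to itself. We have
\begin{equation}
 (X',LX)=K(P_{X'},\hat UX)=U(X',X).
\end{equation}
So $L$ is symmetric, it descends to the quotient by null vectors, and by \eqref{index} it has index one.

It is also bounded below. Choose $X_1\in\cX$ with $U(X_1)=-1$. Then $U\geq0$ on the $U$-orthogonal complement of $X_1$, so
\[
 U(X)\geq-U(X,X_1)^2\geq-\|LX_1\|^2\|X\|^2 .
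\]
The Friedrichs extension of $L$ has the same index. Its negative spectrum is therefore a single simple eigenvalue $-\Omega^2$, with a unit eigenvector $X_*$.

A smooth solution of \eqref{eom} stays in $\cX$ and is twice continuously differentiable in this norm. It thus agrees with the solution given by the spectral theorem:
\begin{equation}
 X(t)=\big(c_+e^{\Omega t}+c_-e^{-\Omega t}\big)X_*+X_\perp(t),\qquad
 2c_\pm=\big(X_*,\,X(0)\pm\dot X(0)/\Omega\big).
\end{equation}
Here $\|\dot X_\perp\|$ is bounded and $\|X_\perp\|=O(t)$. The observables are $\langle P',X(t)\rangle=2(\hat KP',X(t))$ and $\langle P(t),X'\rangle=2(X',\dot X(t))$. Since $\cX$ and $\hat K\cP$ are dense, neither $c_+$ nor ${\cal O}_*$ vanishes identically. This proves (b).

\subsection{The critical wave-number}
\label{AMP}

We evaluate \eqref{kc} on $\delta\vp_{\rm th}$. The D2-branes have $Z=1+G/r^5$ and $Q_2^2=25G(r_0^5+G)$. The variation $\delta(r_0^5)=1+2g$, $\delta G=-g$ keeps $Q_2$ fixed. It gives $\delta\log S=(6+7g)/5$ and $\delta\log T=(3g-1)/5$. Since $TS=5$,
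\begin{equation}\label{Uth}
 U_{\rm th}\equiv U_0[\delta\vp_{\rm th}]=\tfrac12\delta T\,\delta S=-\tfrac1{10}(1-3g)(6+7g).
\end{equation}

To compute $W$ we must vary at fixed $\rho$. Let $I=\int_{r_0}^rr\,dr/\sqrt h$. Then $\rho=\frac17r^7\sqrt h+(\frac9{14}r_0^5+G)I$. At $r_0=1$, scaling gives $5\,\partial I/\partial(r_0^5)=2I-r^2/\sqrt h$. Define
\[
 s=r^5+g,\qquad c_1=2(1+g)(1+2g),\qquad c_2=9+12g+8g^2 .
\]
At fixed $\rho$ we find
\begin{equation}
\begin{gathered}
 \ell\equiv\delta\log r=\frac{c_1-c_2\sqrt h\,I/r^2}{10s},\qquad
 \delta\log Z=-\frac{g(1+5\ell)}s,\\
 |\delta\vp_{\rm th}|^2=(\delta\log Z+6\ell)^2+6\ell^2 .
\end{gathered}
\end{equation}
Both $\ell$ and $\delta\log Z$ are smooth at the horizon and $O(r^{-5})$.

Although $I$ is not elementary, the integral for $W$ can be done. Differentiating and comparing powers of $I$ verifies the identity
\begin{equation}
\begin{aligned}
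 rs\,|\delta\vp_{\rm th}|^2={}&\frac d{dr}\bigg[-\frac{c_2^2}{100}\frac{R_1I^2}{r^2}
 +\frac{c_2}5I\Big(\sqrt h\,R_2-\frac{1-3g}5\Big)-r^2R_3\bigg]\\
 &+\frac{c_2(1-3g)}{25}\,r\Big(\frac1{\sqrt h}-1\Big),
\end{aligned}
\end{equation}
where
\begin{equation}
\begin{gathered}
 R_1=\frac6s-\frac1{r^5s}-\frac{5(1+g)}{2s^2},\qquad
 R_2=\frac{1-3g}5+\frac{7+21g+24g^2}{10s}-\frac{gc_1}{4s^2},\\
 R_3=\frac{c_1(7+16g+24g^2)}{100s}-\frac{gc_1^2}{40s^2}.
\end{gathered}
\end{equation}
The bracket vanishes at infinity and equals $-R_3$ at $r=1$. Therefore
\begin{equation}\label{Wth}
 W_{\rm th}=\frac{(1+2g)(7+11g+14g^2)}{50}+\frac{c_2(1-3g)}{25}\,\zeta,
\end{equation}
where
\[
 \zeta=\int_1^\infty r\Big(\frac1{\sqrt h}-1\Big)dr
 =\frac12-\frac{\sqrt\pi\,\Gamma(3/5)}{2\,\Gamma(1/10)}\approx0.361 .
\]
At $g=1/3$, $W_{\rm th}=11/27$, and $-U_{\rm th}/W_{\rm th}\sim\frac{45}{22}(1-3g)$. For all $0\leq g<1/3$,
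\[
 22(6+7g)-450\,W_{\rm th}=(1-3g)\big[69+136g+84g^2-18\zeta c_2\big]>0,
\]
because $\zeta<2/5$. Together with $\hat k^2\geq-U_{\rm th}/W_{\rm th}$, this proves the inequality in \eqref{amp}.

It remains to show that no trial function does better as $g\uparrow1/3$. Take any sequence $g_j\uparrow1/3$. Choose $\delta\vp_j$ with $W=1$ and $-U_0\geq(1-1/j)\,\hat k(g_j)^2$. By \eqref{garding} this sequence is bounded in $H^1$. Write $\delta\vp_j=t_j\,\delta\vp_{\rm th}+Y_j$, where $Y_j$ has $\delta S=0$. The numbers $t_j$ are bounded, and \eqref{key} gives
\begin{equation}
 0\leq(1-1/j)\,\hat k(g_j)^2\leq t_j^2\,|U_{\rm th}|-U_0[Y_j],\qquad U_0[Y_j]\geq0 .
\end{equation}
Since $U_{\rm th}\to0$, we have $U_0[Y_j]\to0$. Pass to a subsequence on which $t_j\to t_*$ and $Y_j\to Y$ weakly. The form $U_0$ is weakly lower semicontinuous and norm-continuous in $g$. So $Y$ has $\delta S=0$ and $U_0[Y]=0$, and \eqref{rigid} gives $Y=0$. Weak lower semicontinuity of $W$ now gives $t_*^2W_{\rm th}\leq1$. Hence $\limsup\hat k^2/|U_{\rm th}|\leq27/11$, which is the limit in \eqref{amp}. This completes the proof of the theorem.

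\medskip
The neutral brane, $g=0$, provides a check of \eqref{kc} far from the threshold. There \eqref{key} reads
\[
 U_0=-\frac5{12}\,b^2\big|_{r=1}+\frac76\int_1^\infty hr^6(\partial_r\delta\vp_0)^2dr
\]
for $\delta\vp_1=\delta\vp_2=0$, with $\delta\vp_0=b-6\,\delta\vp_3$. Take $\delta\vp_3=r^{-10}-\frac25r^{-5}$. Then $b=\frac{28}5r^{-10}-\frac{28}{25}r^{-5}$, $U_0=-658/125$ and $W=413/325$. So $\hat k(0)\geq\sqrt{1222/295}\approx2.035$. This lies $3\%$ below the published numerical value $2.09$ \cite{KS}.

\section{Conclusions}
\label{CONCLUDE}

For $s$-wave perturbations of the D2-D0 bound state, dynamical instability is equivalent to local thermodynamic instability. Equations \eqref{split} and \eqref{key} give the reason. The potential energy of the D2-brane is the thermodynamic Hessian, plus a non-negative cost $J$ for departing from local equilibrium, plus a positive gradient energy. Adding D0-branes leaves the number of negative directions unchanged. The positivity of $J$ does not follow from thermodynamics and had to be proved for this system, so there is no conflict with the counter-examples of \cite{FGM}.

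The result has three limitations.
\begin{enumerate}
\item Like the analysis of \cite{Gubser}, it covers $s$-waves only. We have not treated higher harmonics on $S^6$.
\item It is a linear result in classical supergravity. Stability means boundedness rather than decay, and we learn nothing about the endpoint of the instability.
\item In section~\ref{NCFT} the theorem is applied at each non-zero $\alpha'$. We have shown that the width of the unstable band has a non-zero limit at fixed $\lambda$. We have not computed the limit of the growth rate.
\end{enumerate}

The decomposition \eqref{split} uses only a reduction to three-dimensional gravity with scalars. We therefore expect that the same method reduces the $s$-wave stability of other branes without smeared charges to a problem about uniform data. It would also be interesting to understand \eqref{ncband} directly in the non-commutative gauge theory.

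\end{document}
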